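\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Twist knots and a contour integral]
{On the asymptotic expansion of the colored Jones polynomial of twist knots:
a proof by a contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zhu found the complete asymptotic expansions of the colored Jones
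polynomial of the twist knot $\K_p$, $p\geq 6$, at $e^{2\pi i/(N+1/M)}$ and at
$e^{2\pi i/N}$. We give a short proof of both. The inner sum in the
Habiro--Masbaum formula is a divided difference, hence a contour integral.
The expansion follows from this integral by two applications of Laplace's
method in one variable. The proof works for $p\geq 4$ and is uniform in $M$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The volume conjecture of Kashaev and Murakami--Murakami \cite{Kas,MM} concerns
the growth of the colored Jones polynomial $J_N(\K;q)$ at $q=e^{2\pi i/N}$.
Detcherry, Kalfagianni and Yang \cite{DKY} raised the same question at
$q=e^{2\pi i/(N+1/2)}$. For the twist knots $\K_p$ with $p\geq 6$, Chen and Zhu
\cite{CZ1,CZ2} obtained the asymptotic expansion to all orders at
$e^{2\pi i/(N+1/M)}$, $M\geq 2$, and at $e^{2\pi i/N}$.

Their proof follows Ohtsuki \cite{Oht16,Oht17}. Poisson summation turns a double
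sum into infinitely many double integrals. The largest of these cancel. The
others are estimated on numerically determined regions, and the hypotheses of a
two-dimensional saddle point theorem are verified there. The root $e^{2\pi i/N}$
is then reached by letting $M\to\infty$. At that root, J.~Murakami \cite{Mur}
has treated the growth rate for double twist knots by quantum $6j$-symbols, again
with Poisson summation. The preprint \cite{Abe} also addresses the growth rate
for twist knots. The expansion of Chen and Zhu has recently been applied to the
length conjecture \cite{PR}.

In this paper we prove the expansion in a different and shorter way. To state it,
put $x=e^{2\pi it}$, $y=e^{2\pi is}$, and consider the potential function of
\cite{CZ1,CZ2},
\begin{align}\label{eq:V}
V(t,s)={}&\pi i\big((2p+1)s^2-(2p+3)s-2t\big)\\
&+\frac1{2\pi i}\Big(\Li_2(xy)+\Li_2(x/y)-3\Li_2(x)+\frac{\pi^2}6\Big),\nonumber
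\end{align}
on the domain
\[
\D=\{(t,s)\in\mathbb C^2:\ \re t<1,\ \re(t-s)>0,\ \re(t+s)>1\}.
\]
By Proposition \ref{prop:crit} below, $V$ has exactly one critical point
$(t_0,s_0)$ in $\D$. It is the point used in \cite{CZ1,CZ2}, because their
region $D_0'$ lies in $\D\cap\mathbb R^2$. With $x_0=e^{2\pi it_0}$, set
\begin{equation}\label{eq:omega}
\zeta(p)=V(t_0,s_0),\qquad
\omega(p)=\frac{x_0\sin 2\pi s_0}{(1-x_0)^{3/2}\sqrt{\det\Hess V(t_0,s_0)}}.
\end{equation}
Here $\sqrt{\det\Hess V}$ means $\sqrt{-V_{tt}}\,\sqrt{V_{ts}^2/V_{tt}-V_{ss}}$,
the branch given by the saddle point method. All other roots and logarithms in
this paper are principal.

\begin{theorem}\label{thm:main}
Let $p\geq4$. For $0\leq\mu\leq\frac12$ put
\[
r=N+\mu,\qquad S=\frac{\sin\pi\mu}{\sin(\pi\mu/r)}\quad(S=N\text{ if }\mu=0).
\]
There are polynomials $\kappa_j(p,\mu)$ in $\mu$ such that, for every $d\geq 1$,
\begin{align*}
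J_N(\K_p;e^{2\pi i/r})={}&(-1)^p\,4\pi\,e^{\pi i(\frac14+2\mu)}\,r^{1/2}S\,
\omega(p)\,e^{r\zeta(p)}\\
&\cdot\Big(1+\sum_{j=1}^d\kappa_j(p,\mu)\Big(\frac{2\pi i}r\Big)^j+O(r^{-d-1})\Big)
\end{align*}
as $N\to\infty$, uniformly in $\mu$.
\end{theorem}

The case $\mu=1/M$ is Theorem 1.1 of \cite{CZ2}. The case $\mu=0$ is
Theorem 1.2 of \cite{CZ2}, which reads as follows.

\begin{corollary}
For $p\geq4$ and $d\geq1$,
\begin{align*}
J_N(\K_p;e^{2\pi i/N})={}&(-1)^p\,4\pi\,e^{\pi i/4}N^{3/2}\omega(p)\,e^{N\zeta(p)}\\
&\cdot\Big(1+\sum_{j=1}^d\kappa_j(p,0)\Big(\frac{2\pi i}N\Big)^j+O(N^{-d-1})\Big).
\end{align*}
\end{corollary}

\begin{remark}
For $p\geq 6$, it is shown in \cite{CZ1} that $2\pi\zeta(p)$ is the complex
volume of $S^3\setminus\K_p$. That geometric statement is separate from the
expansion, and we do not reprove it. No result of \cite{CZ1,CZ2} is used below.
\end{remark}

The proof rests on two observations. First, one of the two sums defining $J_N$
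is exactly a contour integral, in which the terms that had to be cancelled never
appear. Second, $\re V$ is concave in $\re t$ wherever we need it, by an
elementary inequality between sines. Both Laplace integrals can then be taken
along straight segments. The only numerical input is a comparison between the
volumes of the regular ideal tetrahedron and octahedron, with two explicit
correction terms.

Several of the tools come from earlier work. Writing a divided difference as a
contour integral is the classical device of Hermite, N\"orlund and Rice
\cite{FS}. The link between cyclotomic expansions and Newton interpolation is
known; see for instance \cite{FZ}. Kashaev and Tirkkonen \cite{KT} used an exact
contour integral for torus knots. Summing quantum dilogarithms by residues goes
back to \cite{Kas} and was carried out rigorously for the figure-eight knot in
\cite{AH}. Concavity along horizontal contours was used for the state integrals
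of twist knots in \cite{BGP}. The function $L$ of Section \ref{sec:sum} is,
up to normalization and a quadratic term, the Neumann--Zagier potential of the
Whitehead link with one cusp complete; compare \cite{NR}.

Section \ref{sec:prelim} lists the standard facts that we need.
Section \ref{sec:potential} derives the contour integral and the potential
function. Section \ref{sec:sum} evaluates the remaining sum, and
Section \ref{sec:asym} proves Theorem \ref{thm:main}.
Section \ref{sec:questions} contains two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
We fix $p\geq4$. For real $a$ we write $q^a=e^{2\pi ia/r}$ and
$\{a\}=q^{a/2}-q^{-a/2}$. We put $\{k\}!=\{1\}\cdots\{k\}$ and
\[
t_k=\frac{k+\frac12}{r},\qquad n=4p-1 .
\]
All estimates are for $N\to\infty$ and are uniform in $\mu\in[0,\frac12]$.
Note that $2r/\pi\leq S\leq r$.

\subsection{Colored Jones polynomials of twist knots}
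Our starting point is the formula of Habiro and Masbaum \cite{Hab,Mas} for the
Laurent polynomial $J_N(\K_p;q)$:
\begin{equation}\label{eq:HM}
J_N(\K_p;q)=\sum_{k=0}^{N-1}\sum_{l=0}^k
\frac{(-1)^lq^{\frac{k(k+3)}4+pl(l+1)}\{k\}!\,\{2l+1\}}{\{k+l+1\}!\,\{k-l\}!}
\prod_{j=1}^k\{N+j\}\{N-j\}.
\end{equation}

\subsection{Dilogarithm and Lobachevsky functions}
For $0<\re t<1$ let
\[
f(t)=\frac1{2\pi i}\Li_2(e^{2\pi it}),\qquad\text{so that}\qquad
f'(t)=-\log(1-e^{2\pi it}).
\]
For real $t$, $\re f(t)$ is the Lobachevsky function
$\Lambda(t)=-\int_0^t\log|2\sin\pi u|\,du$. It is odd, has period $1$, is
nonnegative on $[0,\frac12]$, and satisfies
\[
|\Lambda(t)|\leq\Lambda(\tfrac16),\qquad
\Lambda(2t)=2\Lambda(t)+2\Lambda(t+\tfrac12).
\]
We use two classical values. The first is $2\pi\Lambda(\frac16)=1.0149\ldots$.
The second is Catalan's constant $\int_0^{\pi/4}\log\cot u\,du=0.9159\ldots$.

\subsection{Quantum dilogarithm functions}
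For real $r\geq1$ and $0<\re t<1$ let
\[
\varphi(t)=\int_{-\infty}^{\infty}\frac{e^{(2t-1)u}\,du}{4u\sinh u\,\sinh(u/r)},
\]
where the path passes above $0$. Then $\Psi=e^{\varphi}$ is Faddeev's quantum
dilogarithm: $\Psi(t)=\Phi_b(i(t-\frac12)/b)$ with $b^2=1/r$ in the notation of
\cite[Appendix A]{AK}. It extends meromorphically to $\mathbb C$, and
\cite{Fad,AK}
\begin{align}
\Psi\big(t-\tfrac1{2r}\big)&=(1-e^{2\pi it})\,\Psi\big(t+\tfrac1{2r}\big),\label{eq:F1}\\
\Psi(t)&=(1+e^{2\pi irt})\,\Psi(t+1),\label{eq:F2}\\
\varphi(t)+\varphi(1-t)&=-\pi ir\big(t^2-t+\tfrac16\big)+\tfrac{\pi i}{12r}.\label{eq:F3}
\end{align}
Expanding $1/\sinh(u/r)$ under the integral gives
\begin{equation}\label{eq:F4}
\varphi(t)\sim rf(t)+r^{-1}f_1(t)+r^{-3}f_2(t)+\cdots
\end{equation}
uniformly on compact subsets of the strip, with holomorphic $f_j$.

\begin{lemma}\label{lem:const}
We have
\[
\prod_{\nu=0,\pm\mu}\Psi\Big(\frac{\frac12+\nu}r\Big)
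=\sqrt r\,S\exp\Big(\frac{3\pi i}4-\frac{\pi ir}4-\frac{\pi i(\mu^2+\frac14)}r\Big).
\]
\end{lemma}

\begin{proof}
Here $r$ and $\mu$ may be regarded as independent. Let $u=(\frac12+\mu)/r$ with
$\mu>0$. By \eqref{eq:F1}--\eqref{eq:F3},
\[
\Psi(u)\Psi\big(\tfrac1r-u\big)
=\frac{1-e^{-2\pi i\mu}}{1-q^{-\mu}}\,\Psi(u)\Psi(1-u)
=iS\exp\Big(-\frac{\pi ir}6-\frac{\pi i(\mu^2+\frac16)}r\Big).
\]
Letting $\mu\to0$ gives
$\Psi(\frac1{2r})=\pm\sqrt r\exp(\frac{\pi i}4-\frac{\pi ir}{12}-\frac{\pi i}{12r})$.
The sign is independent of $r$ by continuity. It is $+$ at $r=1$, where
$\varphi(\frac12)=\frac{\pi i}{12}$ by \eqref{eq:F3}.
\end{proof}

\subsection{Saddle point method}
We need only Laplace's method in one variable; see \cite[Theorem 7.7.5]{Hor}.

\begin{proposition}\label{prop:laplace}
Let $I\subset\mathbb C$ be a horizontal segment, oriented from left to right,
with an interior point $w_0$. Let $\Phi,a_0,a_1,\ldots$ be holomorphic near $I$,
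with $\Phi'(w_0)=0$ and $\re\Phi''<0$ on $I$. If $a(w;r)\sim\sum_ja_j(w)r^{-j}$
uniformly on $I$, then
\[
\int_Ia(w;r)e^{r\Phi(w)}dw\sim\sqrt{\frac{2\pi}{r}}\,
\frac{e^{r\Phi(w_0)}}{\sqrt{-\Phi''(w_0)}}
\Big(a_0(w_0)+\sum_{j\geq1}b_jr^{-j}\Big).
\]
Each $b_j$ is a universal polynomial in $1/\Phi''(w_0)$ and the derivatives of
$\Phi,a_0,\dots,a_j$ at $w_0$. The expansion is uniform over compact families of
such data.
\end{proposition}

\section{Calculation of the potential function}\label{sec:potential}

\subsection{A contour integral}
Put $z(s)=2\cos2\pi s$ and $z_l=z(t_l)$, and define
\begin{gather*}
A_k=q^{\frac{k(k+3)}4}\prod_{j=1}^k\{j-\mu\}\{j\}\{j+\mu\},\qquad
T_k(s)=\frac{A_k}{\prod_{l=0}^k(z(s)-z_l)},\\
W(s)=\sum_{k=0}^{N-1}T_k(s),\qquad E(s)=e^{2\pi ipr\,s(s-1)}.
\end{gather*}

\begin{proposition}\label{prop:contour}
Let $\Gamma$ be a path from $0$ to $1$ which, apart from its ends, lies in the
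open lower half-plane. Then
\begin{equation}\label{eq:contour}
J_N(\K_p;q)=2i(-1)^pq^{-p/4}\int_\Gamma E(s)\,W(s)\sin2\pi s\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Both sides are continuous in $\mu$, since $z_l\in[-2,2)$ and $z(s)\notin[-2,2)$
on $\Gamma$. So we may assume $\mu>0$. Then the points $t_l$ and $1-t_l$,
$0\leq l<N$, are distinct points of $(0,1)$.

From $z_l-z_j=\{l+j+1\}\{l-j\}$ we get
\[
\prod_{0\leq j\leq k,\ j\neq l}(z_l-z_j)
=(-1)^{k-l}\frac{\{k+l+1\}!\,\{k-l\}!}{\{2l+1\}}.
\]
Also $\{N+j\}\{N-j\}=-\{j-\mu\}\{j+\mu\}$ and
$E(t_l)=(-1)^pq^{p/4}q^{pl(l+1)}$. Hence \eqref{eq:HM} becomes
\[
J_N(\K_p;q)=(-1)^pq^{-p/4}\sum_{k=0}^{N-1}A_k\sum_{l=0}^k
\frac{E(t_l)}{\prod_{0\leq j\leq k,\,j\neq l}(z_l-z_j)}.
\]
The $l$-th term of the inner sum is the residue at $t_l$ of the form
$E\,dz/\prod_{j=0}^k(z-z_j)$. This form is invariant under $s\mapsto1-s$, so it
has the same residue at $1-t_l$, and the same integral over $\Gamma$ and over
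$1-\Gamma$. These two paths make up a loop that winds once around $(0,1)$.
Therefore the inner sum is $\frac1{2\pi i}\int_\Gamma E\,dz/\prod_j(z-z_j)$.
Finally, $dz=-4\pi\sin2\pi s\,ds$.
\end{proof}

\subsection{The summand}
On $\D$ define
\[
U(t,s)=\pi i\big(s^2-3s-2t-\tfrac1{12}\big)+f(t+s-1)+f(t-s)-3f(t),
\]
so that $V=U+2\pi ip\,s(s-1)$. Its first derivatives are
\begin{align}
U_t&=-2\pi i+3\log(1-x)-\log(1-xy)-\log(1-x/y),\label{eq:Ut}\\
U_s&=\pi i(2s-3)-\log(1-xy)+\log(1-x/y).\label{eq:Us}
\end{align}
We also put
\[
F(t,s)=x\,e^{\pi ir(s^2-3s-2t-\frac1{12})}\,
\frac{\Psi(t+s-1+\frac1{2r})\,\Psi(t-s+\frac1{2r})}
{\Psi(t-\frac\mu r)\,\Psi(t)\,\Psi(t+\frac\mu r)}.
\]
By \eqref{eq:F4} and Taylor's formula,
\begin{equation}\label{eq:Fexp}
F\sim e^{rU}\sum_{j\geq0}a_jr^{-j},\qquad
a_0=\frac{x}{\sqrt{1-xy}\,\sqrt{1-x/y}},
\end{equation}
uniformly on compact subsets of $\D$. The $a_j$ are holomorphic on $\D$ and
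polynomial in $\mu$.

\begin{proposition}\label{prop:summand}
For $\im s<0$ we have $T_k(s)=c_r\,R(s)\,F(t_k,s)$, where
\begin{align*}
c_r&=\sqrt r\,S\exp\Big(\frac{3\pi i}4+2\pi i\mu-\frac{\pi i(\mu^2+\frac13)}r\Big),\\
R(s)&=\frac1{(1+e^{-2\pi irs})(1+e^{2\pi ir(1-s)})}.
\end{align*}
\end{proposition}

\begin{proof}
Let $x_l=e^{2\pi it_l}$. Using $\{a\}=-q^{-a/2}(1-q^a)$ and
$z(s)-z_l=-x_l^{-1}(1-x_ly)(1-x_l/y)$, and then \eqref{eq:F1}, we find
\begin{align*}
T_k(s)&=-x_k\,\frac{\prod_{\nu=0,\pm\mu}\prod_{j=1}^k(1-q^{j+\nu})}
{\prod_{l=0}^k(1-x_ly)(1-x_l/y)}\\
&=-x_k\,\frac{\Psi(t_k+s+\frac1{2r})\,\Psi(t_k-s+\frac1{2r})}{\Psi(s)\,\Psi(-s)}
\prod_{\nu=0,\pm\mu}\frac{\Psi((\frac12+\nu)/r)}{\Psi(t_k+\nu/r)}.
\end{align*}
By \eqref{eq:F2} and \eqref{eq:F3},
\begin{align*}
\frac1{\Psi(s)\Psi(-s)}&=\frac{e^{\pi ir(s^2-s+\frac16)-\frac{\pi i}{12r}}}{1+e^{-2\pi irs}},\\
\Psi\big(t_k+s+\tfrac1{2r}\big)&=\frac{e^{2\pi i\mu-2\pi irs}}{1+e^{2\pi ir(1-s)}}\,
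\Psi\big(t_k+s-1+\tfrac1{2r}\big).
\end{align*}
Substitute these, apply Lemma \ref{lem:const}, and write $-1=e^{-2\pi irt_k}$.
\end{proof}

\begin{remark}
In the lower half-plane,
\[
R(s)=\sum_{m\geq0}(-1)^me^{\pi im\mu}\,\frac{\sin\pi(m+1)\mu}{\sin\pi\mu}\,e^{-2\pi imrs}.
\]
These terms correspond to the Fourier modes in $s$ that survive in \cite{CZ2}.
The mode $m=-1$, whose vanishing is the ``big cancellation'' of \cite{CZ1,CZ2},
is absent. We shall use only that $R$ is exponentially close to $1$ on compact
subsets of the lower half-plane.
\end{remark}

\section{Summation by residues}\label{sec:sum}

In this section we find the asymptotics of $W(s)$. We first bound the terms that
are small in absolute value. We then study $U$ as a function of $t$, and use it
to sum the other terms.

\subsection{The small terms}
For real $t,s$ let
\[
v(t,s)=\Lambda(t+s)+\Lambda(t-s)-3\Lambda(t),\qquad \beta=3\Lambda(\tfrac16).
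\]
Thus $v=\re U$ at the real points of $\D$.

\begin{lemma}\label{lem:abs}
(1) If $\re s\in\mathbb Z$ or $|\im s|\geq1/r$, then for $0\leq k<N$,
\[
\log|T_k(s)|\leq r\,v(t_k,\re s)+O(\log r),
\]
uniformly in $k$ and $s$.

(2) If $0\leq t\leq s$ and $\frac12\leq s\leq1$, then $v(t,s)\leq\beta$.
Moreover $v(1,s)=0$ and $v(t,0)=v(t,1)\leq\beta/3$ for all real $t,s$.
\end{lemma}

\begin{proof}
(1) Let $h(u)=\log\max(|2\sin\pi u|,1/r)$. Over one period, the supremum of $|h|$
and the total variation of $h$ are $O(\log r)$, and $h-\log|2\sin\pi u|$ has
$L^1$ norm $O(1/r)$. Comparing sums with integrals, we get
\[
\log|A_k|\leq\sum_{\nu=0,\pm\mu}\sum_{j=1}^kh\Big(\frac{j+\nu}r\Big)
=-3r\Lambda(t_k)+O(\log r).
\]
Next, $|z(s)-z_l|=|2\sin\pi(s+t_l)|\,|2\sin\pi(s-t_l)|$. The hypothesis on $s$
makes each factor at least $1/r$. With $\alpha=\re s$, we also have
$|\sin\pi(s\pm t_l)|\geq|\sin\pi(\alpha\pm t_l)|$. Since $t_{-l-1}=-t_l$,
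\begin{align*}
\sum_{l=0}^k\log|z(s)-z_l|&\geq\sum_{l=-k-1}^kh(\alpha+t_l)\\
&=-r\Lambda(t_k+\alpha)-r\Lambda(t_k-\alpha)+O(\log r).
\end{align*}

(2) If $t\leq\frac12$, then $\Lambda(t)\geq0$ and so $v\leq2\beta/3$. For
$t,s\in[\frac12,1]$ we have
\[
\sin^2\pi(t+s)-\sin^2\pi(t-s)=\sin2\pi t\,\sin2\pi s\geq0,
\]
so $v$ is nonincreasing in $s$. Hence for $\frac12\leq t\leq s$,
\[
v(t,s)\leq v(t,t)=2\Lambda(t+\tfrac12)-\Lambda(t)\leq\beta .
\]
The last assertions follow from the oddness and periodicity of $\Lambda$.
\end{proof}

\subsection{Concavity and the saddle point in $t$}

\begin{lemma}\label{lem:concave}
Let $(t,s)\in\D$ with $\re s\geq\frac12$.

(1) If $\im t\cdot\im s\geq0$, then $\re U_{tt}<0$. Thus $\re U$ is strictly
concave in $\re t$ and convex in $\im t$ there.

(2) If $\im s\leq0$, then $\re U(t,s)\leq\re U(t,\re s)$.
\end{lemma}

\begin{proof}
(1) Let $g(\ell,\theta)=\sin\theta/(\cosh\ell-\cos\theta)$. Then
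$\re f''(w)=-\pi g(2\pi\im w,2\pi\re w)$. Put
\[
\theta=2\pi(1-\re t),\quad\phi=2\pi(1-\re s),\quad\ell=2\pi\im t,\quad\ell'=2\pi\im s.
\]
We have $0<\theta<\phi\leq\pi$, and
\[
\tfrac1\pi\re U_{tt}=g(\ell+\ell',\phi+\theta)-g(\ell-\ell',\phi-\theta)-3g(\ell,\theta).
\]
The last two values of $g$ are positive. If $\phi+\theta\geq\pi$, the first is
nonpositive and we are done. Otherwise the first has the largest of the three
denominators, because $\ell\ell'\geq0$, and its numerator satisfies
\[
\sin(\phi+\theta)\leq\sin(\phi-\theta)+2\sin\theta .
\]
Hence $\frac1\pi\re U_{tt}\leq-g(\ell,\theta)<0$.

(2) Since $0<\re(t-s)<\frac12$, we have $\arg(1-x/y)<0$. By \eqref{eq:Us}, the
derivative of $\re U$ with respect to $\im s$ is
\[
\pi(3-2\re s)+\arg(1-xy)-\arg(1-x/y)>\pi-\pi+0=0.\qedhere
\]
\end{proof}

On the strip $0<\re s<1$ define
\begin{equation}\label{eq:G}
L(s)=\int_0^s\log\cot\frac{\pi u}2\,du,\qquad
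G(s)=L(s)+\pi i\Big(\frac n2\,s(s-1)-2s-2\Big).
\end{equation}
On this strip $\cot(\pi s/2)$ and $\sin\pi s$ have positive real part, and
$L''=-\pi/\sin\pi s$. Therefore
\begin{equation}\label{eq:L}
|\im L'|<\tfrac\pi2,\qquad\re G''=\re L''<0 .
\end{equation}

\begin{lemma}\label{lem:saddle}
Let $(t,s)\in\D$. Then $U_t=0$ if and only if $x=1-2i\sin\pi s$. In that case
\[
V_s=G'(s),\qquad U_{tt}=\frac{4\pi ix^2}{(1-x)^2},\qquad
a_0=-\frac{x}{(1-x)^{3/2}}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=e^{\pi is}$. By \eqref{eq:Ut},
\begin{equation}\label{eq:expUt}
e^{-U_t}=1+\frac{x\big((1-x)^2-(\lambda-\lambda^{-1})^2\big)}{(1-x)^3}.
\end{equation}
Both $1-x$ and $\lambda-\lambda^{-1}=2i\sin\pi s$ lie in the upper half-plane.
So $U_t=0$ forces them to be equal. Conversely, if they are equal, then
\[
1-xy=(1-\lambda)(1-\lambda^2),\qquad 1-x/y=(1+\lambda^{-1})(1-\lambda^{-2}).
\]

We claim that principal logarithms add in both products. The map $s\mapsto1-s$
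preserves $\D$ and exchanges the two identities, so assume $\re s\geq\frac12$.
The factors of the first product have arguments in $(-\pi,0)$ and $[0,\pi)$.
Those of the second have arguments in $(-\pi,0]$, and
$\arg(1-x/y)\in(-\pi,0)$. This proves the claim.

Substituting in \eqref{eq:Ut} and \eqref{eq:Us} expresses $U_t$ and
\[
\log(1-x/y)-\log(1-xy)-L'(s)+3\pi i(s-\tfrac12)
\]
as functions of $s$ alone, holomorphic on the whole strip. Both have exponential
$1$ and vanish at $s=\frac12$, so both vanish identically. This gives $U_t=0$ and
\[
V_s=L'(s)+\pi in(s-\tfrac12)-2\pi i=G'(s).
\]
The formula for $U_{tt}$ follows by differentiating \eqref{eq:expUt}. The formula
for $a_0$ follows from $U_t=0$ and \eqref{eq:Ut}.
\end{proof}

Now let
\[
Q=\{\tfrac12\leq\re s<1,\ \im s\leq0\},\qquad
\tau(s)=1+\frac1{2\pi i}\log(1-2i\sin\pi s).
\]

\begin{lemma}\label{lem:tau}
For $s\in Q$ we have $\re s<\re\tau(s)<1$ and $\im\tau(s)<0$. In particular
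$(\tau(s),s)\in\D$. At this point,
\begin{equation}\label{eq:tau}
U_t=0,\qquad V=G(s),\qquad
\frac{a_0}{\sqrt{-U_{tt}}}=\frac1{\sqrt{8\pi\sin\pi s}}.
\end{equation}
\end{lemma}

\begin{proof}
With $\psi=\pi(1-\re s)\in(0,\frac\pi2]$ and $\ell=\pi|\im s|$, we have
\[
x=1-2i\sin\pi s=1+2\cos\psi\sinh\ell-2i\sin\psi\cosh\ell .
\]
So $|x|>1$ and $\theta=-\arg x\in(0,\frac\pi2)$. The inequality
$\re\tau>\re s$ means $\theta<2\psi$, which is clear if $\psi\geq\frac\pi4$. If
$\psi<\frac\pi4$, then $\re x\geq1+\sinh\ell\geq\cosh\ell$, and so
$\tan\theta\leq2\sin\psi<\tan2\psi$.

By Lemma \ref{lem:saddle}, $U_t=0$, and $V(\tau(s),s)$ has derivative $G'(s)$.
As $s\to1$ along the real axis, $\tau(s)\to1$ and $L(s)\to0$. So $V(\tau(s),s)$
and $G(s)$ both tend to $-4\pi i$, and they are equal on $Q$. By the same lemma,
the two sides of the last identity in \eqref{eq:tau} have equal squares. They
are continuous on $Q$ by Lemma \ref{lem:concave}(1). They agree at $s=\frac12$,
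where $a_0=(3-i)/4$ and $-U_{tt}=\frac\pi2(3-i)^2$.
\end{proof}

\subsection{The sum over $k$}

\begin{proposition}\label{prop:W}
There are functions $w_j(s,\mu)$, holomorphic in $s$ near $Q$ and polynomial in
$\mu$, with the following property. For every $d\geq1$ and $\varepsilon>0$,
\[
W(s)=\frac{c_r\sqrt r\;e^{rU(\tau(s),s)}}{2\sqrt{\sin\pi s}}
\Big(1+\sum_{j=1}^d\frac{w_j(s,\mu)}{r^j}+O(r^{-d-1})\Big)
+O\big(e^{r(\beta+\varepsilon)}\big)
\]
uniformly on compact subsets of $Q\setminus\mathbb R$.
\end{proposition}

\begin{proof}
Fix such a compact set, and write $\alpha=\re s$. By Lemmas \ref{lem:abs}(2) and
\ref{lem:tau}, there is $\delta>0$ such that, for all $s$ in the set,
$\alpha+3\delta<\re\tau(s)<1-3\delta$ and
\begin{equation}\label{eq:ends}
v(t,\alpha)\leq\beta+\tfrac\varepsilon2
\qquad\text{for }t\in[0,\alpha+2\delta]\cup[1-2\delta,1].
\end{equation}
Choose $\alpha_1\in[\alpha+\delta,\alpha+2\delta]$ and
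$\alpha_2\in[1-2\delta,1-\delta]$ in $\frac1r\mathbb Z$. By
Lemma \ref{lem:abs}(1), the terms with $t_k\notin(\alpha_1,\alpha_2)$ contribute
$O(e^{r(\beta+\varepsilon)})$ to $W(s)$.

Let $P$ be the rectangle $\alpha_1\leq\re t\leq\alpha_2$,
$\im\tau(s)\leq\im t\leq1$. The points $(t,s)$ with $t\in P$ stay in a fixed
compact subset of $\D$, so \eqref{eq:Fexp} applies to them. By
Proposition \ref{prop:summand} and the residue theorem,
\[
\sum_{\alpha_1<t_k<\alpha_2}T_k(s)
=c_rR(s)\,r\oint_{\partial P}\frac{F(t,s)}{1+e^{-2\pi irt}}\,dt .
\]
On the vertical sides $e^{-2\pi irt}$ is positive. So the integrand is
$O(e^{r\re U})$ on the part of $\partial P$ below the real axis, and
$O(e^{r\re(U+2\pi it)})$ on the part above it. We treat three pieces in turn.

\emph{Above the real axis.} By Lemma \ref{lem:concave}(2),
$\re(U(t,s)+2\pi it)$ is at most
\[
\re\big(U(t,\alpha)+2\pi it\big)=\re\big(f(t+\alpha-1)+f(t-\alpha)-3f(t)\big).
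\]
On the top side this is at most $\frac5{2\pi}\Li_2(e^{-2\pi})<\beta$. Along the
vertical sides it is convex by Lemma \ref{lem:concave}(1), and at $t=\alpha_j$
it equals $v(\alpha_j,\alpha)$. By \eqref{eq:ends} it is at most
$\beta+\frac\varepsilon2$ on the whole piece.

\emph{The vertical sides below the real axis.} Here $\re U(t,s)$ is convex, so
it suffices to bound it at the ends. At $t=\alpha_j$ it is at most
$v(\alpha_j,\alpha)\leq\beta+\frac\varepsilon2$, by Lemma \ref{lem:concave}(2).
At the lower corners it is at most $\re U(\tau(s),s)-c$ for a fixed $c>0$, by
strict concavity along the bottom side. So the first two pieces are absorbed in
the error terms.

\emph{The bottom side.} This side passes through $\tau(s)$, and $\re U_{tt}<0$
on it. The factors $R(s)$ and $(1+e^{-2\pi irt})^{-1}$ are exponentially close
to $1$. Proposition \ref{prop:laplace} and \eqref{eq:tau} now give the stated
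expansion, with leading coefficient
$c_r\,r\sqrt{2\pi/r}\,/\sqrt{8\pi\sin\pi s}$.
\end{proof}

\section{Asymptotic expansion at the roots of unity $e^{2\pi i/(N+\mu)}$}
\label{sec:asym}

By \eqref{eq:tau}, $E(s)e^{rU(\tau(s),s)}=e^{rG(s)}$. It remains to locate the
critical point of $G$ and to choose the path $\Gamma$. Put
\[
\sigma=\frac2n,\qquad s_*=\frac12+\sigma,\qquad
C=\cos\pi\sigma\geq\cos\frac{2\pi}{15}>0.91 .
\]
From \eqref{eq:G},
\begin{equation}\label{eq:ReG}
G'(s)=L'(s)+\pi in(s-s_*),\qquad
\re G(s)=\re L(s)-\pi n(\re s-s_*)\im s .
\end{equation}

\begin{proposition}\label{prop:crit}
The function $V$ has exactly one critical point in $\D$. It is
$(\tau(s_0),s_0)$, where $G'(s_0)=0$, and with $Y=-\im s_0$ we have
\[
\tfrac12<\re s_0<s_*,\qquad 0<Y\leq\frac{2}{n^2C}.
\]
In particular $\zeta(p)=G(s_0)$.
\end{proposition}

\begin{proof}
The equation $G'(s)=0$ says that $s$ is fixed by the map
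$s\mapsto s_*+iL'(s)/(\pi n)$. We have $\re L'=0$ on the line $\re s=\frac12$
and $\im L'=0$ on the real axis. Since $\re L''<0$, it follows that
$\re L'<0$ for $\re s>\frac12$, and $0<\im L'<\frac\pi2$ for $\im s<0$.

So the map sends the half-strip $\frac12\leq\re s\leq s_*$, $\im s\leq0$ into
itself, and its values have real part greater than $s_*-\frac1{2n}>\frac12$. On
this half-strip $|L''|\leq\pi/C$, so the map is a contraction. Its fixed point
$s_0$ has $\re s_0>\frac12$. Hence $Y>0$, and hence $\re s_0<s_*$. Moreover
$\pi nY=|\re L'(s_0)|\leq\pi\sigma/C$.

By Lemmas \ref{lem:saddle} and \ref{lem:tau}, $(\tau(s_0),s_0)$ is a critical
point of $V$. At any critical point in $\D$, Lemma \ref{lem:saddle} shows that
$G'(s)=0$ and that $s$ determines $t$. Finally $G'$ is injective on the strip,
because its difference quotients are averages of $G''$ and $\re G''<0$.
\end{proof}

Let $I$ be the segment from $\frac12-iY$ to $s_*-iY$. It contains $s_0$ in its
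interior.

\begin{lemma}\label{lem:path}
(1) We have $\re G<\re\zeta(p)$ on the half-line from $\frac12-iY$ to
$\frac12-i\infty$, on the segment from $s_*-iY$ to $s_*$, and on $[s_*,1)$.

(2) We have $\beta+4\pi p\,\sigma Y<\re\zeta(p)$.
\end{lemma}

\begin{proof}
(1) By \eqref{eq:L}, $\re G$ is strictly concave on $I$. So it is less than
$\re\zeta(p)$ at both ends of $I$. We check with \eqref{eq:ReG} that it decreases
from there on. On $\re s=\frac12$, its derivative with respect to $\im s$ is
$2\pi-\im L'>0$. On $\re s=s_*$ it equals $\re L$, whose derivative with respect
to $\im s$ is $-\im L'\leq0$ for $\im s\leq0$. On $[s_*,1)$ it equals $L$, which
is decreasing.

(2) The number $2\pi L(\frac12)$ is four times Catalan's constant, and
$L'(\frac12)=0$. By (1), the bound $|L''|\leq\pi/C$, and $n\geq15$,
\[
2\pi\re\zeta(p)>2\pi L(s_*)\geq2\pi L(\tfrac12)-\frac{4\pi^2}{n^2C}
>3.663-0.193=3.470 .
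\]
On the other hand, by Proposition \ref{prop:crit},
\[
2\pi(\beta+4\pi p\,\sigma Y)\leq6\pi\Lambda(\tfrac16)+\frac{8\pi^2(n+1)}{n^3C}
<3.045+0.412=3.457 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose three positive constants, in this order.
\begin{itemize}
\item Choose $\varepsilon$ with $\beta+\varepsilon+4\pi p\,\sigma Y<\re\zeta(p)$,
by Lemma \ref{lem:path}(2).
\item Choose $\delta<1-s_*$ with $v(t,\alpha)\leq\beta$ for all $t$ and all
$\alpha\in[1-\delta,1]$, by Lemma \ref{lem:abs}(2).
\item Choose $\eta\leq2\sigma Y$ with $\re G<\re\zeta(p)$ on the segment from
$s_*-i\eta$ to $1-\delta-i\eta$, by Lemma \ref{lem:path}(1).
\end{itemize}
Note that $\eta<Y<\frac12$. In \eqref{eq:contour}, let $\Gamma$ be the polygonal
path with vertices
\[
0,\quad-\tfrac i2,\quad\tfrac12-\tfrac i2,\quad\tfrac12-iY,\quad s_*-iY,\quad
s_*-i\eta,\quad1-i\eta,\quad1 .
\]
On all of $\Gamma$,
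\[
|E(s)|=e^{-4\pi pr(\re s-\frac12)\im s}\leq e^{4\pi pr\sigma Y}.
\]
So any contribution to $W$ of size $O(e^{r(\beta+\varepsilon)})$ contributes to
the integral an amount exponentially smaller than $|e^{r\zeta(p)}|$.

Let $\Gamma'$ be the part of $\Gamma$ from $\frac12-\frac i2$ to
$1-\delta-i\eta$. Off $\Gamma'$, all of $W$ has this negligible size. Where
$\re s=0$ or $\re s\geq1-\delta$, this follows from Lemma \ref{lem:abs}. Where
$\im s=-\frac12$, we have $|z(s)-z_l|\geq2\sinh\pi-2>8$ and $|A_k|\leq8^k$, so
$|W|\leq N$.

The path $\Gamma'$ is a compact subset of $Q\setminus\mathbb R$, so
Proposition \ref{prop:W} applies on it. By Lemma \ref{lem:path}(1) and the choice
of $\eta$, $\re G<\re\zeta(p)$ on the closure of $\Gamma'\setminus I$. Thus, up to
an error exponentially smaller than $|e^{r\zeta(p)}|$, $J_N(\K_p;q)$ equals
\[
i(-1)^pq^{-p/4}c_r\sqrt r\int_I\frac{\sin2\pi s}{\sqrt{\sin\pi s}}\,e^{rG(s)}
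\Big(1+\sum_{j=1}^d\frac{w_j(s,\mu)}{r^j}+O(r^{-d-1})\Big)ds .
\]
By \eqref{eq:L}, Proposition \ref{prop:laplace} applies at $s_0$. It gives a
complete expansion in powers of $1/r$, with coefficients polynomial in $\mu$ and
leading term
\begin{equation}\label{eq:lead}
4\pi i(-1)^pq^{-p/4}c_r\,
\frac{\sin2\pi s_0}{\sqrt{8\pi\sin\pi s_0}\,\sqrt{-G''(s_0)}}\;e^{r\zeta(p)} .
\end{equation}
This is nonzero because $s_0$ is not real.

It remains to identify the constant. Since $G(s)=V(\tau(s),s)$, we have
$G''=V_{ss}-V_{ts}^2/V_{tt}$ at the critical point. By \eqref{eq:omega},
Lemma \ref{lem:saddle} and \eqref{eq:tau},
\begin{equation}\label{eq:omega2}
\omega(p)=-\frac{a_0\sin2\pi s_0}{\sqrt{-U_{tt}}\,\sqrt{-G''(s_0)}}
=-\frac{\sin2\pi s_0}{\sqrt{8\pi\sin\pi s_0}\,\sqrt{-G''(s_0)}} .
\end{equation}
Hence \eqref{eq:lead} equals
\[
(-1)^p\,4\pi\,e^{\pi i(\frac14+2\mu)}r^{1/2}S\,\omega(p)\,e^{r\zeta(p)}\cdot
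e^{-\pi i(\frac p2+\mu^2+\frac13)/r}.
\]
Expanding the last factor in powers of $1/r$ completes the proof.
\end{proof}

\begin{remark}
The proof describes the constants in terms of one variable. The point $s_0$ is
the unique solution in the strip $0<\re s<1$ of
\[
\log\cot\frac{\pi s}2+(4p-1)\pi i\big(s-\tfrac12\big)=2\pi i .
\]
We have $\zeta(p)=G(s_0)$, and \eqref{eq:omega2} simplifies to
\[
\omega(p)=-\frac{\sin2\pi s_0}{2\pi\sqrt{2-2(4p-1)\,i\sin\pi s_0}} .
\]
\end{remark}

\section{Related questions}\label{sec:questions}

1. Our argument does not cover $p=2,3$, because the estimate in
Lemma \ref{lem:path}(2) is too crude there. For $\mu=0$ these are the knots $5_2$
and $7_2$ treated by Ohtsuki \cite{Oht16,Oht17}. It does not cover $p<0$ either,
because the critical point then leaves the region of Lemma \ref{lem:concave}.
Proposition \ref{prop:contour} holds for every integer $p$. Can one choice of
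contours treat all hyperbolic twist knots?

2. For a double twist knot, each twist region contributes a divided difference as
in Proposition \ref{prop:contour}. Does the resulting double integral give the
complete expansion in that case too?

\end{document}
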